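\documentclass[12pt]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\exo}{\operatorname{ex}_{<}}
\newcommand{\CB}{\mathcal{C}^{B}}
\newcommand{\B}{\mathcal{B}}

\title{Forbidding Ordered Even Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gy\H{o}ri, Kor\'andi, Methuku, Tomon, Tompkins, and Vizer proved that the largest $n$-vertex ordered graph with no bordered cycle of length \emph{at most} $2k$ has $\Theta(n^{1+1/k})$ edges. They asked whether it suffices to forbid the bordered cycles of length \emph{exactly} $2k$, as in the Bondy--Simonovits theorem, and showed that it does for $k\le 3$. We prove that it suffices for every $k$.

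Our method also applies to individual orderings. For every $k\ge 4$ we give a \emph{single} ordered $2k$-cycle whose extremal number is $O(n^{1+1/\lfloor\log_2 k\rfloor})$. This exponent tends to $1$, whereas the best earlier bounds we know of for a single ordered cycle have exponent $3/2$. Both results are obtained by adapting the mildly sparse paths that Stern and Zamir used to enumerate even cycles.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

An \emph{ordered graph} is a graph with a linear order on its vertices. It contains another ordered graph $H$ if there is an order-preserving injection from $V(H)$ that sends edges to edges. For an ordered graph or a family of ordered graphs $\mathcal F$, the extremal number $\exo(n,\mathcal F)$ is the largest number of edges in an $n$-vertex ordered graph that contains no member of $\mathcal F$. These numbers were studied systematically by F\"uredi and Hajnal~\cite{FH}, in the language of $0$--$1$ matrices, and by Pach and Tardos~\cite{PT}. This paper concerns the case in which the forbidden graphs are even cycles.

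Without an order, the Moore bound shows that a graph with no cycle of length at most $2k$ has $O(n^{1+1/k})$ edges. Bondy and Simonovits~\cite{BS} obtained the same bound when only $C_{2k}$ is forbidden. With an order, length alone no longer forces a small exponent. An ordered cycle has a quadratic extremal number unless its vertices split into two intervals $U<V$ with every edge joining $U$ to $V$. Even among cycles that do split in this way, Pach and Tardos~\cite{PT} found arbitrarily long ones with extremal number $\Omega(n^{4/3})$. As for upper bounds, Methuku and Tomon~\cite{MT} obtained the exponent $3/2$ for the so-called $x$-monotone cycles, and a theorem of Janzer, Janzer, Magnan, and Methuku~\cite{JJMM} gives $n^{3/2+o(1)}$ for every cycle that splits into two intervals. We are not aware of any single ordered cycle for which an exponent below $3/2$ was known.

Gy\H{o}ri, Kor\'andi, Methuku, Tomon, Tompkins, and Vizer~\cite{GKMTTV} identified a family of orderings for which the Moore bound survives. A cycle on two intervals $U<V$ as above is \emph{bordered} if it contains the edge joining $\min U$ to $\max V$ and the edge joining $\max U$ to $\min V$. Writing $\CB_{2k}$ for the family of bordered $2k$-cycles, they proved~\cite[Theorem~2]{GKMTTV} that for every fixed $k\ge2$,
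\begin{equation}\label{eq:known}
\exo\bigl(n,\CB_4\cup\CB_6\cup\dots\cup\CB_{2k}\bigr)=\Theta(n^{1+1/k}).
\end{equation}
They left open whether the Bondy--Simonovits theorem survives too, that is, whether forbidding $\CB_{2k}$ alone gives the same bound. They confirmed this for $k=3$, by showing that a $\CB_{2k}$-free graph has a $\CB_{2l}$-free subgraph with a constant fraction of its edges whenever $l-1$ divides $k-1$. That argument yields the exponent $1+1/l$ only if each of $1,\dots,l-1$ divides $k-1$. In particular, for even $k$ it stops at $3/2$.

The difference between ``at most $2k$'' and ``exactly $2k$'' is also central to recent algorithmic work of Stern and Zamir~\cite{SZ}, who list $t$ copies of $C_{2k}$ in time $\widetilde O(n^2+t)$ for $k\le 8$. They work in a layered graph with \emph{mildly sparse} paths, whose proper subpaths each have few alternatives. Many such paths between two vertices always include many disjoint ones. If the tables of these paths are large, then they can be closed into cycles of the exact desired length by spending the missing edges in a boundary layer transition. We show that this idea can be made to prescribe the order of the vertices of the cycle as well as its length.

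\subsection{Our Results}

We begin with the answer to the question of~\cite{GKMTTV}.

\begin{theorem*}[Bordered cycles of one length]
For every fixed $k\ge 2$,
\[
\exo(n,\CB_{2k})=\Theta(n^{1+1/k}).
\]
\end{theorem*}

The lower bound comes from~\eqref{eq:known}, and the upper bound is new for every $k\ge4$. The upper bound implies the Bondy--Simonovits bound $O(n^{1+1/k})$. That bound is known to be tight only for $k\in\{2,3,5\}$, while its bordered version is tight for all $k$.

Only a few of the bordered cycles have to be forbidden. Let $\sigma=\sigma_1\cdots\sigma_{k-1}$ be a word over $\{+,-\}$, with $k\ge2$. Take two paths $p_0p_1\cdots p_k$ and $q_0q_1\cdots q_k$ that share only their ends $p_0=q_0$ and $p_k=q_k$. Put $L_i=\{p_i,q_i\}$ and order these sets as
\[
L_0<L_2<L_4<\cdots<L_5<L_3<L_1 .
\]
For $0<i<k$, place $q_i$ closer to $p_k$ than $p_i$ is if $\sigma_i=+$, and farther if $\sigma_i=-$. We call the resulting ordered $2k$-cycle the \emph{spiral cycle} $C_\sigma$. It is bordered, because $p_0$ is adjacent to both vertices of $L_1$ and $p_k$ is adjacent to both vertices of $L_{k-1}$. Exchanging the two paths shows that $C_{-\sigma}=C_\sigma$, where $-\sigma$ is $\sigma$ with all signs reversed.

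Call a set $\Sigma$ of words \emph{$w$-complete} if for every $\tau\in\{+,-\}^{w-1}$ there are a word $\sigma\in\Sigma\cup(-\Sigma)$ and an even integer $t\ge0$ such that $\sigma_{t+1}\cdots\sigma_{t+w-1}=\tau$. All of our upper bounds are special cases of the following statement.

\begin{theorem*}[Complete sets of spiral cycles]
Let $w\ge2$ and let $\Sigma$ be a fixed finite $w$-complete set of words. Then
\[
\exo\bigl(n,\{C_\sigma:\sigma\in\Sigma\}\bigr)=O(n^{1+1/w}).
\]
\end{theorem*}

Taking all words of length $k-1$ gives the result on bordered cycles. At the other extreme, one long word can be $w$-complete by itself.

\begin{theorem*}[Single ordered cycles]
For every fixed $k\ge4$ there is an ordered $2k$-cycle $C$ with
\[
\exo(n,C)=O\bigl(n^{1+1/\lfloor\log_2k\rfloor}\bigr).
\]
In particular, for every $\varepsilon>0$ some ordered cycle has extremal number $O(n^{1+\varepsilon})$.
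\end{theorem*}

A nearly identical exponent holds for almost every long spiral cycle. Exponents below $3/2$ already occur for short cycles: the $10$-cycle that visits the vertices $1,10,2,8,5,6,4,7,3,9$ in turn has extremal number $O(n^{4/3})$. We prove all of these bounds for the corresponding $0$--$1$ matrix patterns first.

\subsection{Overview and Organization}

Section~\ref{sec:reductions} reduces the results to counting paths in a graph with layers $V_0,\dots,V_w$, where $V_i$ precedes $V_{i+2}$ in the order. Random color coding does not produce layers that respect the order, so we find them inside a subgraph of maximal density.

Section~\ref{sec:sparse} introduces mildly sparse paths in this layered graph. Such a path is \emph{heavy} if many other mildly sparse paths have the same ends. Two vertices are joined by only $O(1)$ paths with no heavy subpath, so the task is to show that heavy paths are rare. We take this plan from~\cite{SZ}. Recursive thresholds of the same kind were used earlier for unordered extremal problems by Bukh and Tait~\cite{BT}, who also lengthen paths inside the last two layers, and by Conlon, Janzer, and Lee~\cite{CJL}.

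In an ordered graph it is not enough to know that two paths are disjoint. We have to compare them layer by layer, even when they join different pairs of vertices. For this we group heavy paths into \emph{bundles}, and give each bundle a \emph{frame}: a system of intervals that separates its paths in every layer. Paths from two bundles with the same frame can be compared. The intervals come from a tree of constant depth, so a path fits only $O(n^{\eta})$ frames for a small $\eta$. Trees of intervals are a standard tool for forbidden matrices; see~\cite{KTTW,MT,JJMM}.

Section~\ref{sec:heavy} contains the main argument. A frame determines a short word, which we cannot choose. Completeness locates this word inside a forbidden cycle. What remains of the cycle is a pair of ordered trees, which we call \emph{forks}, one on each side of the word. We embed them in the two boundary layer transitions, moving one end of a bundle at a time.

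Section~\ref{sec:forks} proves the extremal bound for forks that this step needs. It is an unbalanced form of a leaf-removal argument of Pach and Tardos~\cite{PT}. The entire loss falls on one side of the graph, where we can afford it, and this is why our bounds have no logarithmic factors. Section~\ref{sec:barrier} explains why the word of a single cycle cannot be arbitrary.

\section{Preliminaries}

All graphs are finite and simple, and $e(G)$ is the number of edges of $G$. The length of a path is its number of edges. For subsets $X,Y$ of an ordered set, $X<Y$ means that $x<y$ for all $x\in X$ and $y\in Y$.

\paragraph{Bigraphs:}
A \textbf{bigraph} is a bipartite graph with an \emph{even side} and an \emph{odd side}, each of which carries its own linear order. Equivalently, it is a $0$--$1$ matrix. A \emph{copy} of one bigraph in another is an injection that preserves the sides, the two orders, and the edges.

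For $\sigma\in\{+,-\}^{k-1}$, let $Z_\sigma$ be the bigraph formed by the paths $p_0\cdots p_k$ and $q_0\cdots q_k$ as above, with $L_i$ on the even side exactly when $i$ is even, and with the orders given by
\[
L_i<L_{i+2}\quad(0\le i\le k-2),
\qquad
p_i<q_i\iff\sigma_i=+\quad(0<i<k).
\]
Listing the even side of $Z_\sigma$ in increasing order and then its odd side in decreasing order gives $C_\sigma$. A bigraph is \textbf{$\Sigma$-free} if it has no copy of $Z_\sigma$ with $\sigma\in\Sigma$. Since $Z_{-\sigma}$ and $Z_\sigma$ are isomorphic, it then has no copy of $Z_\sigma$ with $\sigma\in-\Sigma$ either.

\paragraph{Forks:}
For $0<g<k$, the two sub-bigraphs of $Z_\sigma$ induced by $L_0\cup\dots\cup L_g$ and by $L_g\cup\dots\cup L_k$ are called \textbf{forks}. Each is a path whose ends are $p_g$ and $q_g$. We call these ends its \emph{tips}.

\paragraph{Layered Bigraphs:}
A \textbf{layered bigraph} has its vertices partitioned into layers $V_0,\dots,V_w$, and has edges only between consecutive layers. We require that $V_i$ lies on the even side for even $i$ and on the odd side for odd $i$, and that
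\[
V_i<V_{i+2}\qquad(0\le i\le w-2).
\]
A \emph{layered path} is a path $v_av_{a+1}\cdots v_{a'}$ with $a<a'$ and $v_i\in V_i$. It is \emph{full} if $a=0$ and $a'=w$.

\paragraph{Cells:}
Let $S$ be an ordered set with at most $b^h$ elements. Label its elements by distinct strings in $\{1,\dots,b\}^h$, so that the lexicographic order agrees with the order of $S$. The \textbf{cell} of a string of length $i\le h$ consists of the elements whose labels begin with that string, and $i$ is its \emph{depth}. A cell of depth less than $h$ has $b$ \emph{children}, obtained by appending one digit. They are disjoint intervals of $S$, possibly empty, ordered by that digit.

\paragraph{Two Classical Facts:}
Every sequence of $R^2$ distinct numbers has a monotone subsequence of length $R$~\cite{ESz}. For every $r\ge1$ there is a binary word of length $2^r+r-1$ in which every binary word of length $r$ occurs as a block of consecutive letters~\cite{dB}.

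\section{Reductions to Path Counting}\label{sec:reductions}

In this section we derive all of our results from one estimate on layered bigraphs, Theorem~\ref{thm:paths}. Its proof occupies Sections~\ref{sec:sparse}--\ref{sec:forks}.

\subsection{From Ordered Graphs to Bigraphs}

\begin{lemma}\label{lem:bigraph}
Fix $\Sigma$, $w$ and $K$. Suppose that for all $n$, every $\Sigma$-free bigraph with $n$ vertices has at most $Kn^{1+1/w}$ edges. Then $\exo(n,\{C_\sigma:\sigma\in\Sigma\})=O(n^{1+1/w})$.
\end{lemma}

\begin{proof}
Take an ordered graph with no $C_\sigma$, $\sigma\in\Sigma$. By adding isolated vertices we may assume that $n$ is a power of two. Every edge joins the two halves of exactly one dyadic interval of vertices. For a fixed dyadic interval, regard these edges as a bigraph whose even side is the left half, and whose odd side is the right half in reverse order. A copy of $Z_\sigma$ in it would be a copy of $C_\sigma$ in the graph. The total number of edges is therefore at most
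\[
\sum_{i\ge0}2^iK(n/2^i)^{1+1/w}=O(n^{1+1/w}).\qedhere
\]
\end{proof}

\subsection{Finding the Layers}

Passing to a densest subgraph in order to control degrees goes back to Erd\H{o}s and Simonovits~\cite{ES}. The monotone paths counted in the last step below are the zigzag paths of~\cite{GKMTTV}, with the added requirement that they advance from block to block.

\begin{lemma}\label{lem:layers}
For every $w\ge2$ there are constants $c>0$ and $K_0$ with the following property. Let $K\ge K_0$, and let $G_0$ be a bigraph with $n_0\ge1$ vertices and at least $Kn_0^{1+1/w}$ edges. Then there are $n\ge1$ and $\Delta\ge Kn^{1/w}$ such that $G_0$ contains a layered bigraph with layers $V_0,\dots,V_w$, at most $n$ vertices, maximum degree at most $\Delta$, and at least $cn\Delta^w$ full paths.
\end{lemma}

\begin{proof}
Put $\alpha=1/w$. Fix an integer $N\ge2$ so large that
\begin{equation}\label{eq:N}
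(32wN+N+2)(4/N)^{1+\alpha}\le 1/4,
\end{equation}
and let $K_0=\max\{N,16w\}$. Among the subgraphs of $G_0$ with at least one vertex, choose one that maximizes $m/n^{1+\alpha}$, where $n$ and $m$ are its numbers of vertices and edges. We work inside this subgraph. We have $n^2\ge m\ge Kn^{1+\alpha}$, so $n\ge K\ge N$. By maximality, each vertex set $S$ spans at most $m(|S|/n)^{1+\alpha}$ edges.

Let $s=\lceil n/N\rceil\le 2n/N$. If $I$ and $U$ are vertex sets with $|I|\le s$, then the number of edges with one end in $I$ and the other in $U$ is at most
\begin{equation}\label{eq:spread}
\Bigl(\frac{N|U|}{n}+1\Bigr)(4/N)^{1+\alpha}\,m .
\end{equation}
Indeed, $U$ splits into $\lceil|U|/s\rceil$ parts of size at most $s$, and each part together with $I$ has at most $4n/N$ vertices.

\paragraph{Bounding the Degrees:}
Delete all edges that meet the $s$ vertices of largest degree. By~\eqref{eq:spread}, with $U$ the whole vertex set, and by~\eqref{eq:N}, at most $m/4$ edges are lost. All remaining degrees are at most $2m/s\le\Delta$, where $\Delta=2Nm/n\ge Kn^{\alpha}$.

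\paragraph{Spreading the Neighborhoods:}
Cut the two sides into intervals of size at most $s$, called \emph{blocks}, using at most $N+2$ blocks in total. Put $r=m/(16wn)\ge1$. For a block $I$, let $U_I$ be the set of vertices with more than $r$ neighbors in $I$. Then $\sum_I|U_I|\le 2m/r=32wn$. For every $I$, delete the edges between $I$ and $U_I$. Summing~\eqref{eq:spread} over the blocks and using~\eqref{eq:N}, we again lose at most $m/4$ edges. Let $E_w$ be the set of remaining edges. Then $|E_w|\ge m/2$, and every vertex has at most $r$ neighbors in each block.

\paragraph{Counting Paths:}
For $i=w-1,\dots,1$, obtain $E_i$ from $E_{i+1}$ as follows: for every vertex, delete the edges to its last $\lceil2r\rceil$ neighbors in $E_{i+1}$, or to all of them if there are fewer. Each round deletes at most $3rn$ edges, so $|E_1|\ge m/2-3rwn\ge m/4$.

Suppose that $v_{i-1}v_i\in E_i$ and $i<w$. Then $v_i$ has at least $2r$ neighbors in $E_{i+1}$ that come after $v_{i-1}$. At least $r$ of them lie in a later block than $v_{i-1}$. Starting from an edge of $E_1$, we thus obtain at least $(m/4)r^{w-1}$ paths $v_0\cdots v_w$ in which $v_0$ is on the even side and each $v_{i+2}$ lies in a later block than $v_i$. At least an $(N+2)^{-(w+1)}$ fraction of them visit the same sequence of blocks $V_0,\dots,V_w$. Keep these blocks and the edges of $E_w$ between consecutive ones. Since $m=n\Delta/(2N)$ and $r=\Delta/(32wN)$, the number of full paths is at least $cn\Delta^w$, with $c>0$ depending only on $w$.
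\end{proof}

\subsection{The Path-Counting Theorem and Bordered Cycles}

\begin{theorem}\label{thm:paths}
Let $w\ge2$ and let $\Sigma$ be finite and $w$-complete. There is a constant $A=A(\Sigma,w)$ such that every $\Sigma$-free layered bigraph with layers $V_0,\dots,V_w$, at most $n$ vertices, and maximum degree at most $\Delta$ has at most
\[
A\bigl(n^2+n^{1+1/w}\Delta^{w-1}\bigr)
\]
full paths.
\end{theorem}

\begin{corollary}\label{cor:main}
Under the same assumptions on $w$ and $\Sigma$, every $\Sigma$-free bigraph with $n$ vertices has $O(n^{1+1/w})$ edges, and $\exo(n,\{C_\sigma:\sigma\in\Sigma\})=O(n^{1+1/w})$.
\end{corollary}

\begin{proof}
Suppose that a $\Sigma$-free bigraph has $n_0$ vertices and $Kn_0^{1+1/w}$ edges, with $K\ge K_0$. Lemma~\ref{lem:layers} and Theorem~\ref{thm:paths} give $cn\Delta^w\le A(n^2+n^{1+1/w}\Delta^{w-1})$, where $\Delta\ge Kn^{1/w}$. Dividing by $n\Delta^w$ yields $c\le A(K^{-w}+K^{-1})$. Hence $K\le 2A/c$, which proves the first statement. The second follows from Lemma~\ref{lem:bigraph}.
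\end{proof}

\begin{corollary}
For every fixed $k\ge2$ we have $\exo(n,\CB_{2k})=\Theta(n^{1+1/k})$.
\end{corollary}

\begin{proof}
The set $\{+,-\}^{k-1}$ is $k$-complete, and its spiral cycles belong to $\CB_{2k}$. So Corollary~\ref{cor:main} gives the upper bound. The lower bound follows from~\eqref{eq:known}.
\end{proof}

\subsection{Single Cycles from Complete Words}

\begin{corollary}\label{cor:single}
For every fixed $k\ge4$ there is $\sigma\in\{+,-\}^{k-1}$ with $\exo(n,C_\sigma)=O(n^{1+1/\lfloor\log_2k\rfloor})$.
\end{corollary}

\begin{proof}
Let $w=\lfloor\log_2k\rfloor$. By Corollary~\ref{cor:main} it suffices to find $\sigma$ such that $\{\sigma\}$ is $w$-complete. For $w=2$ any word will do, so assume $w\ge3$.

Up to negation, a word of signs is determined by the binary word that records where its sign changes. Let $\rho$ be a word of length $2^{w-2}+w-2$ whose record of sign changes contains every binary word of length $w-2$. Then $\rho$ contains $\tau$ or $-\tau$ for every $\tau\in\{+,-\}^{w-1}$. Write $\rho$ twice, inserting a letter between the copies if needed so that they begin at positions of opposite parity. The resulting word is $w$-complete, and its length is at most $2^{w-1}+2w-3\le2^w-1\le k-1$. Append arbitrary letters to reach length $k-1$.
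\end{proof}

\begin{corollary}
Let $w=\lfloor\log_2k-3\log_2\log_2k\rfloor$. The fraction of words $\sigma\in\{+,-\}^{k-1}$ that satisfy $\exo(n,C_\sigma)=O_k(n^{1+1/w})$ tends to $1$ as $k\to\infty$.
\end{corollary}

\begin{proof}
A word of length $k-1$ contains at least $k/(2w)$ disjoint blocks $\sigma_{t+1}\cdots\sigma_{t+w-1}$ with $t$ even. By a union bound over $\tau$, a uniformly random word fails to be $w$-complete with probability at most
\[
2^w\exp\bigl(-2^{-w}k/(2w)\bigr)\le k\exp\bigl(-(\log_2k)^2/2\bigr),
\]
which tends to $0$.
\end{proof}

The word ${+}{+}{+}{-}$ is $3$-complete, as one sees by taking $t=0$ and $t=2$. Its spiral cycle is the $10$-cycle from the introduction, which therefore has extremal number $O(n^{4/3})$.

\section{Mildly Sparse Paths in Ordered Layers}\label{sec:sparse}

Throughout this section $G$ is a layered bigraph with layers $V_0,\dots,V_w$ and at most $n$ vertices. Let $D\ge2$ and $h\ge1$ be integer constants, to be chosen in Section~\ref{sec:heavy}. Define
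\[
M=D^{(2h)^w},\qquad\lambda(1)=1,\qquad\lambda(j)=2Mw\,\lambda(j-1)^2\quad(2\le j\le w).
\]

\subsection{Mildly Sparse Paths}

The next definition and lemma are slight variants of those in~\cite{SZ}.

\begin{definition}
Every layered path of length $1$ is \textbf{light}. A layered path of length $j\ge2$ is \textbf{mildly sparse} if both of its subpaths of length $j-1$ are light. A mildly sparse path of length $j$ is \textbf{light} if its ends are joined by at most $\lambda(j)$ mildly sparse paths, and \textbf{heavy} otherwise.
\end{definition}

Three facts follow directly. Every proper subpath of a mildly sparse path is light. Two vertices are joined by at most $\lambda(j)$ light paths of length $j$. Finally, a layered path that is not light has a heavy subpath, namely a shortest subpath that is not light.

\begin{lemma}\label{lem:disjoint}
Any collection of at least $\lambda(j)/2$ mildly sparse paths of length $j$ with the same ends contains $M$ internally disjoint paths.
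\end{lemma}

\begin{proof}
An internal vertex cuts a mildly sparse path into two light paths of length less than $j$. So each vertex is internal to at most $\lambda(j-1)^2$ paths of the collection. Choose a path, discard it and all paths that meet it internally, and repeat. Each step discards at most $w\lambda(j-1)^2$ paths, so the process lasts for at least $M$ steps.
\end{proof}

\subsection{Frames and Bundles}

Let $b=\lceil n^{1/h}\rceil$, and form the cells of each layer using strings in $\{1,\dots,b\}^h$. Fix indices $0\le a<a'\le w$ with $j=a'-a\ge2$. The layers $V_i$ with $a<i<a'$ are called \emph{internal}.

\begin{definition}
A \textbf{frame} specifies, in each internal layer $V_i$, a list $I_{i,1},\dots,I_{i,D}$ of distinct children of one cell, arranged in increasing or in decreasing order. The \emph{sign} of the frame at $i$ is $+$ in the first case and $-$ in the second.

A \textbf{bundle} consists of a frame and of $D$ mildly sparse paths $W_1,\dots,W_D$ from a vertex $x\in V_a$ to a vertex $y\in V_{a'}$, such that $W_s$ passes through $I_{i,s}$ for all $s$ and all $a<i<a'$. The pair $(x,y)$ is its pair of \emph{ends}.
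\end{definition}

\begin{lemma}\label{lem:bundle}
Any $M$ internally disjoint mildly sparse paths from $x\in V_a$ to $y\in V_{a'}$ include the $D$ paths of a bundle.
\end{lemma}

\begin{proof}
Number the paths arbitrarily. Consider one internal layer and any $R^{2h}$ of the paths, where $R\ge2$. Their vertices in this layer have distinct labels. Some cell has at least $R^2$ children that each contain one of these vertices, since otherwise there would be at most $(R^2-1)^h$ labels. Keep one path from each of $R^2$ such children. Among them we can choose $R$ paths whose children are monotone with respect to the numbering.

This property of the chosen paths passes to their subsets. We may therefore treat the internal layers one after another, taking a $(2h)$-th root of the number of paths each time. There are fewer than $w$ internal layers, so at least $D$ paths remain. Any $D$ of them, with the children that they visit, form a bundle.
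\end{proof}

\begin{lemma}\label{lem:cover}
There is a family $\B$ of bundles, no two of which have a path in common, such that the number of heavy paths from $V_a$ to $V_{a'}$ is at most $2D|\B|$.
\end{lemma}

\begin{proof}
Take a maximal family of bundles with no path in common. By Lemmas~\ref{lem:disjoint} and~\ref{lem:bundle}, it omits fewer than $\lambda(j)/2$ of the mildly sparse paths between any two vertices $x\in V_a$ and $y\in V_{a'}$. If these paths are heavy, then there are more than $\lambda(j)$ of them, so the family uses at least half.
\end{proof}

A layered path that meets every internal layer \emph{fits} a frame if, for some $s$, it passes through $I_{i,s}$ for all $a<i<a'$.

\begin{lemma}\label{lem:frames}
A path fits at most $(hb^D)^w$ frames.
\end{lemma}

\begin{proof}
In each internal layer, the common parent of the listed cells contains the vertex of the path, so it is determined by its depth. There are $h$ choices for the depth and at most $b^D$ choices for the list.
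\end{proof}

\section{Counting Heavy Paths and Reduction to the Fork Lemma}\label{sec:heavy}

We now prove Theorem~\ref{thm:paths}, using the following lemma from Section~\ref{sec:forks}.

\begin{lemma}[Fork lemma]\label{lem:fork}
For every fork $T$ and every $\eta>0$ there is a constant $\kappa$ with the following property. Let $\Gamma$ be a bigraph with at most $n$ vertices and no copy of $T$, and let $X$ and $U$ be its two sides, named in either order. Then
\[
e(\Gamma)\le\kappa\bigl(|X|+n^\eta|U|\bigr).
\]
\end{lemma}

Let $G$ be as in Theorem~\ref{thm:paths}, and put $\eta=1/(2w)$. Choose an integer $\kappa\ge1$ for which Lemma~\ref{lem:fork} holds for every fork of every $Z_\sigma$ with $\sigma\in\Sigma\cup(-\Sigma)$. We use Section~\ref{sec:sparse} with
\[
D=4\kappa+2,\qquad h=2w^2D .
\]
These numbers, and hence $M$ and $\lambda(1),\dots,\lambda(w)$, depend only on $\Sigma$ and $w$. So do all implicit constants below. Since $b\le2n^{1/h}$ and $Dw/h=\eta$, Lemma~\ref{lem:frames} shows that a path fits $O(n^\eta)$ frames.

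We will apply the fork lemma only when every vertex of $X$ has degree at least $2\kappa$. Then $\kappa|X|\le e(\Gamma)/2$, and the lemma gives
\begin{equation}\label{eq:fork}
e(\Gamma)\le2\kappa n^\eta|U| .
\end{equation}

\subsection{Closing a Cycle in the Boundary Layers}

Fix $0\le a<a'\le w$ with $j=a'-a\ge2$, and let $\B$ be the family from Lemma~\ref{lem:cover}. Fix also a frame $\Phi=(I_{i,s})$. Let $\mathcal R$ be the set of pairs $(x,y)$ that are the ends of a bundle in $\B$ with frame $\Phi$.

\paragraph{Choosing the Cycle:}
Take a word $\tau\in\{+,-\}^{w-1}$ such that $\tau_i$ is the sign of $\Phi$ at $i$ whenever $a<i<a'$. By completeness there are $\sigma\in\Sigma\cup(-\Sigma)$ and an even $t\ge0$ with $\sigma_{t+i}=\tau_i$ for $1\le i\le w-1$. Let $k-1$ be the length of $\sigma$, so that $t+w\le k$. Put $g=t+a$ and $g'=t+a'$. Let $T^-$ and $T^+$ be the sub-bigraphs of $Z_\sigma$ induced by
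\[
L_0\cup\dots\cup L_g\qquad\text{and}\qquad L_{g'}\cup\dots\cup L_k ,
\]
respectively. They are forks, except that $T^-$ is one vertex if $g=0$, and $T^+$ is one vertex if $g'=k$.

\paragraph{Reserving Cells:}
Call $I_{i,2\kappa+1}$ and $I_{i,2\kappa+2}$ the \emph{middle cells} of an internal layer $V_i$. Whichever sign $\Phi$ has at $i$, exactly $2\kappa$ of its cells precede both middle cells, and exactly $2\kappa$ follow both. Let $U^-\subseteq V_{a+1}$ be the union of the $2\kappa$ cells of $\Phi$ that precede the middle cells of $V_{a+1}$. Let $U^+\subseteq V_{a'-1}$ be the union of the $2\kappa$ cells of $\Phi$ that follow the middle cells of $V_{a'-1}$. Every bundle with frame $\Phi$ has $2\kappa$ paths through distinct vertices of $U^-$, and $2\kappa$ paths through distinct vertices of $U^+$.

For $x,x'\in V_a$, write $x\to x'$ if $G[V_a\cup U^-]$ has a copy of $T^-$ that sends $p_g$ to $x$ and $q_g$ to $x'$. For $y,y'\in V_{a'}$, write $y\to y'$ if $G[V_{a'}\cup U^+]$ has a copy of $T^+$ that sends $p_{g'}$ to $y$ and $q_{g'}$ to $y'$. When $T^-$ or $T^+$ is one vertex, the corresponding relation is equality. Because $t$ is even and copies preserve sides, \emph{every} copy of $T^-$ in $G[V_a\cup U^-]$ sends $L_g$ into $V_a$. Likewise, every copy of $T^+$ in $G[V_{a'}\cup U^+]$ sends $L_{g'}$ into $V_{a'}$.

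\begin{lemma}\label{lem:glue}
There are no pairs $(x,y),(x',y')\in\mathcal R$, equal or distinct, with $x\to x'$ and $y\to y'$.
\end{lemma}

\begin{proof}
Suppose that there are. We map $Z_\sigma$ into $G$. On $T^-$ and $T^+$, use the copies that witness $x\to x'$ and $y\to y'$. Send $p_g\cdots p_{g'}$ to the path $W_{2\kappa+1}$ of a bundle with frame $\Phi$ and ends $(x,y)$. Send $q_g\cdots q_{g'}$ to the path $W_{2\kappa+2}$ of a bundle with frame $\Phi$ and ends $(x',y')$. This map is well defined, and it preserves sides and edges.

We first check the order of $p_i$ and $q_i$ for $0<i<k$. If $i\le g$ or $i\ge g'$, it is preserved by the copy of $T^-$ or $T^+$. If $g<i<g'$, the images of $p_i$ and $q_i$ lie in $I_{i-t,2\kappa+1}$ and $I_{i-t,2\kappa+2}$, respectively. These cells are disjoint, and the first precedes the second exactly when $\sigma_i=\tau_{i-t}=+$.

Next we check that the image of $L_i$ precedes the image of $L_{i+2}$ for $0\le i\le k-2$.
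\begin{itemize}
\item If $i\le g-2$ or $i\ge g'$, both sets belong to the same fork.
\item If $i=g-1$, the first image lies in $U^-$ and the second lies in the middle cells of $V_{a+1}$.
\item If $g\le i\le g'-2$, the images lie in $V_{i-t}$ and $V_{i-t+2}$, and $V_{i-t}<V_{i-t+2}$.
\item If $i=g'-1$, the first image lies in the middle cells of $V_{a'-1}$ and the second lies in $U^+$.
\end{itemize}
So the map is strictly increasing on each side, and in particular injective. It is a copy of $Z_\sigma$, which contradicts the assumption that $G$ is $\Sigma$-free.
\end{proof}

\subsection{Bounding the Number of Heavy Paths}

\begin{theorem}\label{thm:heavy}
The number of heavy paths from $V_a$ to $V_{a'}$ is $O(n^{1+1/w}\Delta^{j-1})$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cover} it suffices to bound $|\B|$. Make the choices of the previous subsection once for each frame. Call a bundle in $\B$ with frame $\Phi$ and ends $(x,y)$ \emph{extendable} if there is $y'$ with $y\to y'$ and $(x,y')\in\mathcal R$. Here $\mathcal R$ and $\to$ are those of $\Phi$. We count the two kinds of bundles separately.

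\paragraph{Case 1 (bundles that are not extendable):}
Fix $\Phi$ and $x\in V_a$, and consider the bundles of this kind that have frame $\Phi$ and start at $x$. If $g'=k$ there are none, since we may take $y'=y$. So assume that $T^+$ is a fork. From each of these bundles take the $2\kappa$ paths through $U^+$, and let $\Gamma$ be the bigraph formed by their last edges. Denote its sides by $X\subseteq V_{a'}$ and $U_{\Phi,x}\subseteq U^+$. Every vertex of $X$ has degree at least $2\kappa$.

The bigraph $\Gamma$ has no copy of $T^+$. Indeed, the tips of a copy would be vertices $y,y'\in X$ with $y\to y'$. Since $(x,y')\in\mathcal R$, all bundles with frame $\Phi$ and ends $(x,y)$ would be extendable, contrary to $y\in X$. Hence~\eqref{eq:fork} applies to $\Gamma$.

An edge $uy$ of $\Gamma$ is the last edge of at most $\lambda(j-1)$ mildly sparse paths from $x$, because the part of such a path from $x$ to $u$ is light. Distinct bundles of $\B$ have no path in common. The number of bundles under consideration is therefore at most
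\[
\frac{\lambda(j-1)\,e(\Gamma)}{2\kappa}\le\lambda(j-1)\,n^\eta\,|U_{\Phi,x}| .
\]

We now sum over $\Phi$ and $x$. For each triple $(\Phi,x,u)$ with $u\in U_{\Phi,x}$, there is a layered path of length $j-1$ from $x$ to $u$ that fits $\Phi$. There are at most $n\Delta^{j-1}$ layered paths from $V_a$ to $V_{a'-1}$, and each fits $O(n^\eta)$ frames. So $\sum_{\Phi,x}|U_{\Phi,x}|=O(n^{1+\eta}\Delta^{j-1})$, and this case accounts for $O(n^{1+2\eta}\Delta^{j-1})$ bundles.

\paragraph{Case 2 (extendable bundles):}
Fix $\Phi$ and $y\in V_{a'}$, and consider the extendable bundles that have frame $\Phi$ and end at $y$. If $g=0$, then $x\to x$ for all $x\in V_a$, and Lemma~\ref{lem:glue} shows that there are none. So assume that $T^-$ is a fork. From each of these bundles take the $2\kappa$ paths through $U^-$, and let $\Gamma$ be the bigraph formed by their first edges. Denote its sides by $X\subseteq V_a$ and $U_{\Phi,y}\subseteq U^-$. Again every vertex of $X$ has degree at least $2\kappa$.

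Suppose that $\Gamma$ has a copy of $T^-$. Its tips are vertices $x,x'\in X$ with $x\to x'$. As $x\in X$, we have $(x,y)\in\mathcal R$. As $x'\in X$, some bundle with frame $\Phi$ and ends $(x',y)$ is extendable, so there is $y'$ with $y\to y'$ and $(x',y')\in\mathcal R$. This contradicts Lemma~\ref{lem:glue}. Hence~\eqref{eq:fork} applies to $\Gamma$.

Each edge of $\Gamma$ is the first edge of at most $\lambda(j-1)$ mildly sparse paths to $y$. So there are at most $\lambda(j-1)n^\eta|U_{\Phi,y}|$ bundles under consideration. For each triple $(\Phi,y,u)$ with $u\in U_{\Phi,y}$, there is a layered path of length $j-1$ from $u$ to $y$ that fits $\Phi$. Summing as in Case~1 gives $O(n^{1+2\eta}\Delta^{j-1})$ extendable bundles.

\medskip
Since $2\eta=1/w$, the two cases together prove the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
At most $\lambda(w)n^2$ full paths are light. Every other full path has a heavy subpath, which runs from $V_a$ to $V_{a+j}$ for some $a$ and some $j\ge2$. A given subpath of length $j$ lies in at most $\Delta^{w-j}$ full paths. Applying Theorem~\ref{thm:heavy} to the at most $w^2$ choices of $a$ and $j$, we find that $O(n^{1+1/w}\Delta^{w-1})$ full paths are not light.
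\end{proof}

\section{Proving the Fork Lemma}\label{sec:forks}

We prove Lemma~\ref{lem:fork} for a larger class of ordered trees, which is suited to induction.

\begin{definition}
A single edge is \textbf{peelable}. A larger bigraph $T$ is peelable if it has a vertex $z$ of degree one that is first or last on its side, such that $T-z$ is peelable.
\end{definition}

Every fork is peelable. Consider the fork on $L_0\cup\dots\cup L_g$. Its tips are leaves, and they are the last two vertices on their side. If $g\ge2$, removing the later tip and then the earlier one leaves the fork on $L_0\cup\dots\cup L_{g-1}$. If $g=1$, removing the later tip leaves one edge. The fork on $L_g\cup\dots\cup L_k$ is treated in the same way with both orders reversed.

\begin{theorem}
The conclusion of Lemma~\ref{lem:fork} holds for every peelable bigraph $T$ and every $\eta>0$.
\end{theorem}

\begin{proof}
We use induction on the number of vertices of $T$. If $T$ is an edge, then $e(\Gamma)=0$. Otherwise let $z$ be as in the definition. By reversing the order of its side in both $T$ and $\Gamma$ if necessary, we may assume that $z$ is last. Let $\kappa'$ be the constant for $T-z$ and $\eta/2$.

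Let $S\in\{X,U\}$ be the side of $\Gamma$ that corresponds to the side of $z$. Form the cells of $S$ with parameters $b'=\lceil n^{\eta/2}\rceil$ and $h'=\lceil2/\eta\rceil$. For a non-isolated vertex $v\notin S$, let $\ell(v)$ be its last neighbor. Set aside all edges $v\ell(v)$. There are at most $|X|+|U|$ of them.

\paragraph{Assigning Intervals to Edges:}
Consider a remaining edge $vs$ with $s\in S$, so that $s<\ell(v)$. Let $Q$ be the deepest cell that contains both $s$ and $\ell(v)$. Define
\begin{itemize}
\item $I(v,s)$ as the child of $Q$ that contains $s$;
\item $J(v,s)$ as the union of the children of $Q$ that precede the child containing $\ell(v)$.
\end{itemize}
Both sets contain $s$, and both lie entirely before $\ell(v)$.

If $s$ is fixed, then $I(v,s)$ is determined by the depth of $Q$, while $J(v,s)$ is determined by that depth and one digit of the label of $\ell(v)$. So they take at most $h'$ and $b'h'$ values, respectively. If $v$ is fixed, then $J(v,s)$ is determined by the depth of $Q$, while $I(v,s)$ is determined by that depth and one digit of the label of $s$. So $J$ takes at most $h'$ values and $I$ takes at most $b'h'$.

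Assign to the edge $vs$ the set $I(v,s)$ if $S=X$, and the set $J(v,s)$ if $S=U$. In both cases the edges at a vertex of $X$ receive at most $h'$ different sets, and the edges at a vertex of $U$ receive at most $b'h'$.

\paragraph{Applying the Induction Hypothesis:}
For each assigned set $Y$, let $\Gamma_Y$ consist of the edges that receive $Y$ and of their ends. Suppose that $\Gamma_Y$ has a copy of $T-z$, and let $v$ be the image of the neighbor of $z$. All vertices of the copy on the side $S$ lie in $Y$, and $\ell(v)$ comes after $Y$. Sending $z$ to $\ell(v)$ then gives a copy of $T$ in $\Gamma$, which is impossible.

The induction hypothesis thus applies to every $\Gamma_Y$. Summing over $Y$, we obtain
\[
e(\Gamma)\le|X|+|U|+\kappa'\bigl(h'|X|+n^{\eta/2}\,b'h'|U|\bigr).
\]
Since $b'\le2n^{\eta/2}$, we may take $\kappa=1+2\kappa'h'$.
\end{proof}

This proves Lemma~\ref{lem:fork}, and with it all the results stated in the introduction.

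\section{Why the Word Cannot Be Arbitrary}\label{sec:barrier}

One might hope that every long spiral cycle has an exponent close to $1$. The incidence construction of Pach and Tardos~\cite{PT} rules this out. We include their argument in our notation, because it shows that the host graph really can restrict the signs that occur.

\begin{theorem}[Pach and Tardos~\cite{PT}]
If $\sigma={+}{-}{+}{-}\cdots$ is an alternating word of any length $k-1\ge1$, then $\exo(n,C_\sigma)=\Omega(n^{4/3})$.
\end{theorem}

\begin{proof}
Let the even side be the set of points $\{1,\dots,r\}\times\{1,\dots,2r^2\}$, ordered by first coordinate. Let the odd side be the set of lines with slope in $\{1,\dots,r\}$ and intercept in $\{1,\dots,r^2\}$, ordered by slope. Break ties arbitrarily. The incidence bigraph has $3r^3$ vertices and $r^4$ edges.

Suppose that it has a copy of $Z_\sigma$. If $k$ is odd, extend both paths by a common point of the plane that lies far to the right on the line $p_k$. Now both paths start at one point and end at one point. Encode each path by a vector $z$, where $z_i$ is the first coordinate or the slope of its vertex with index $i$. Both vectors satisfy $z_{i-1}<z_{i+1}$ at every internal index. The total change in height along either path is
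\[
H(z)=\sum_{i\text{ odd}}z_i(z_{i+1}-z_{i-1}),
\]
so $H$ has the same value at the two vectors.

On the segment between the two vectors, $\partial H/\partial z_i$ is positive for odd $i$ and negative for even internal $i$. As we move from the path $p$ to the path $q$, the odd coordinates weakly increase, the even ones weakly decrease, and the first and last stay fixed. Moreover, $z_1$ strictly increases, because $p_1$ and $q_1$ are distinct lines through $p_0$. So $H$ strictly increases, a contradiction.

Finally, list the points in increasing order and then the lines in decreasing order. Every edge has a point as its left end, so a copy of $C_\sigma$ in this ordered graph would be a copy of $Z_\sigma$ in the bigraph.
\end{proof}

We do not know the optimal exponent for a single spiral $2k$-cycle. By~\eqref{eq:known} and Corollary~\ref{cor:single}, for $k\ge4$ the smallest one lies between $1+1/k$ and $1+1/\lfloor\log_2k\rfloor$. A single $w$-complete word has length at least $2^{w-2}$, so an exponent $1+o(1/\log k)$ cannot be obtained from completeness alone.

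\end{document}
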